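# Pattern Formation with Two Length Scales: A Proof of Chaos in Arbitrarily Many Triads

Claude

*Autonomous unpublished manuscript*

**Abstract.** In systems with two preferred length scales, resonant triads of waves are believed to generate spatiotemporal chaos. The evidence comes from amplitude equations and from simulations, most recently of a model partial differential equation (PDE) with length scale ratio $\sqrt7$. We prove that this PDE has chaotic solutions whose Fourier spectra spread around both critical circles. At fixed parameter values, every sufficiently large periodic square of side $L$ supports at least $cL^\gamma$ triads, with $\gamma>0$. Their orientations are evenly distributed, and each follows its own freely prescribed symbol sequence for all time. The criterion is a sign condition on the quadratic coefficients at the *neutral* wavenumbers, and the cubic coefficients are arbitrary. We verify it at parameter values used in the simulations, including values at which neither of the known Hopf criteria holds. These solutions have small amplitude and are not claimed to be stable. On suitable small domains, we prove that the same PDE has an asymptotically stable Lorenz attractor arbitrarily close to onset.

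## 1. Introduction

Faraday waves forced at two frequencies, and layered reaction–diffusion systems, can be unstable at two wavenumbers, say $1$ and $q<1$. Two waves of wavenumber $1$ then couple quadratically to a wave of wavenumber $q$, with coefficients $Q_{zw}$ and $Q_{zz}$. Porter and Silber [3] found oscillations and chaos in the amplitude equations of such a triad when $Q_{zz}Q_{zw}<0$. Rucklidge, Silber and Skeldon [2] proposed that opposite signs lead to spatiotemporal chaos (STC) in large domains, where triads of every orientation are available. Simulations support this proposal [2, 4].

Pinkney, Rucklidge and Beaume [1] examined the case $q=1/\sqrt7$ in an extension of the Lifshitz–Petrich equation [5]. They identify STC by persistent time dependence together with a Fourier spectrum that fills annuli around both circles. They observed chaos only when $Q_{zz}Q_{zw}<0$, or when a product $K_{ww}L_{wz}$ of four-wave coefficients is negative. Their evidence is numerical, and we know of no earlier proof that this PDE has chaotic solutions.

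Rigorous results exist for other equations. Mielke and Zelik [7] constructed space-time chaos in a forced Swift–Hohenberg equation, and Turaev and Zelik [8] did so in an autonomous Ginzburg–Landau equation. Both constructions are one-dimensional and use well-separated pulses. Giuliani et al. [9] obtained chaotic-like exchanges of energy between resonant modes of Hamiltonian PDEs over long finite times.

Here we prove two results for the unforced planar PDE of [1].

- **Many chaotic triads (Theorem 4.1).** At fixed parameter values, the number of independently chaotic triads grows at least like a power of the domain size, and their wavevectors spread around both circles. The hypotheses hold near onset, for $\mu,\nu>0$, whenever $Q_{zz}Q_{zw}<0$ and $1/q$ is not an integer. They also hold at the two principal STC examples of [1], and at parameter values of [1] with $Q_{zz}Q_{zw}>0$ and $K_{ww}L_{wz}>0$.
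- **A chaotic attractor (Theorem 5.1).** If $Q_{zz}Q_{zw}<0$ and stripes of wavenumber $1$ are supercritical, a Lorenz attractor exists arbitrarily close to onset.

The first result places the triads near the circles on which the growth rate vanishes. Their growth rates can then be adjusted through the choice of wavevectors, with the PDE held fixed. The difficulty is that a large domain contains many other nearly neutral waves, all of which must be controlled for infinite time. We do this by constructing a suitable sublattice of wavevectors.

Section 2 treats a single triad. Section 3 introduces the PDE and our hypotheses. Sections 4 and 5 prove the two theorems, and Section 6 discusses their scope. The lattice is constructed in Appendix A, and the hypotheses are checked in Appendix B.

## 2. Amplitude Equations

To quadratic order, the real amplitudes of a triad satisfy $\dot u_1=\sigma_1u_1+\Gamma_1u_2u_3$ and its cyclic permutations. Suppose that $\Gamma_1\Gamma_2>0>\Gamma_1\Gamma_3$, and set

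$$b_1=|\Gamma_2\Gamma_3|^{-1/2},\qquad b_2=|\Gamma_1\Gamma_3|^{-1/2},\qquad b_3=\operatorname{sgn}(\Gamma_1)|\Gamma_1\Gamma_2|^{-1/2}. \tag{2.1}$$

Take $\sigma_i=\delta\lambda_i$ with $(\lambda_1,\lambda_2,\lambda_3)=(-1,-1-\varepsilon,\varepsilon)$, and write $u_i=\delta b_ia_i(s)$ with $s=\delta t$. Then $a=(z_1,z_2,w)$ solves $a'=F(a)$, that is,

$$z_1'=-z_1+z_2w,\qquad z_2'=-(1+\varepsilon)z_2+z_1w,\qquad w'=\varepsilon w-z_1z_2. \tag{2.2}$$

For small $\varepsilon>0$, slow growth of $|w|$ alternates with bursts of $z_1$ and $z_2$. Hughes and Proctor [6] used this structure to reduce three-mode systems asymptotically to one-dimensional maps. We follow their idea, with the error estimates that we need.

Let $\Psi(w)=w-1-\ln w$. For $W>1$, $\zeta\in[0,1]$ and $\omega=\pm1$, define the point

$$P(W,\zeta,\omega)=(z,\omega\zeta z,\omega),\qquad z=e^{-\Psi(W)/\varepsilon}.$$

For $W\in(1,2)\cup(2,3)$, define $G(W)>1$ by $\Psi(G(W))=\Psi(|2-W|)$. The map $G$ takes each of the two intervals onto $(1,\infty)$. It increases on the first and decreases on the second.

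**Lemma 2.1.** *Let $W$ range over a compact subset of $(1,2)\cup(2,3)$, and let $\varepsilon$ be small. The orbit of $P(W,\zeta,\omega)$ enters $|w|>1$, crosses back into $|w|<1$, and next meets $|w|=1$ at a point $P(W^*,\zeta^*,\omega\operatorname{sgn}(2-W))$. All three crossings are transverse, $0<\zeta^*<1$, and $W^*\to G(W)$ uniformly as $\varepsilon\to0$.*

*Proof.* By the symmetry $(z_1,z_2,w)\mapsto(z_1,-z_2,-w)$, we may take $\omega=1$. With $\zeta=z_2/z_1$,

$$z_1'=(w\zeta-1)z_1,\qquad \zeta'=w(1-\zeta^2)-\varepsilon\zeta,\qquad w'=\varepsilon w-\zeta z_1^2.$$

In particular, $z_1>0$ and $|\zeta|<1$ at all positive times.

*Slow phases.* Suppose that $z_1\le\varepsilon^{2/3}$ and $c\le w\le4$. Then $w'=\varepsilon w+O(\varepsilon^{4/3})$, so this situation lasts for a time $O(1/\varepsilon)$. While $\zeta\le0$,

$$(1+\zeta)'\ge(c-\varepsilon)(1+\zeta)+\varepsilon,$$

so $\zeta$ becomes positive within a time $O(|\ln\varepsilon|)$. It then stays positive, and $(1-\zeta)'\le-c(1-\zeta)+\varepsilon$. Hence $\int(1-\zeta)\,ds=O(|\ln\varepsilon|)$. Since

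$$(\Psi(w)-\varepsilon\ln z_1)'=\varepsilon w(1-\zeta)+O(\varepsilon^{4/3}),$$

the quantity $\Psi(w)-\varepsilon\ln z_1$ changes by $o(1)$ during a slow phase.

Our orbit starts in a slow phase, with this quantity equal to $\Psi(W)$. It therefore reaches $z_1=\varepsilon^{2/3}$ at $w=W+o(1)$. This takes a time of order $1/\varepsilon$, after which $1-\zeta=O(\varepsilon)$.

*The burst.* Write $w-1=R\cos\phi$ and $z_1=R\sin\phi$, with $0<\phi<\pi$. Consider the period during which $z_1\ge\varepsilon^{2/3}$ and $R$ stays in a small fixed neighborhood of $W-1\in(0,2)$. Then $1+w\ge c$, and

$$(z_1-z_2)'=-(1+w)(z_1-z_2)+\varepsilon z_2$$

gives $z_1-z_2=O(\varepsilon)$. Thus $z_1'=(w-1)z_1+O(\varepsilon)$ and $w'=-z_1^2+O(\varepsilon)$, or

$$R'=O(\varepsilon),\qquad \phi'=z_1+O(\varepsilon)\ge\tfrac12\varepsilon^{2/3}.$$

The period lasts at most $2\pi\varepsilon^{-2/3}$, so $R$ changes by $O(\varepsilon^{1/3})$. It must therefore end with $z_1=\varepsilon^{2/3}$ and $z_1'\le0$, which forces $w=2-W+o(1)$. On the way, $w$ crosses $1$ exactly once, transversely, and stays above $-1$.

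*The return.* Now $c\le|w|\le1-c$, and $z_1$ decreases as long as $|w|<1$. After applying the symmetry if $w<0$, we are in a slow phase again. It reaches $|w|=1$ after a time of order $1/\varepsilon$, with $\zeta\operatorname{sgn}w\in(0,1)$ and $-\varepsilon\ln z_1=\Psi(|2-W|)+o(1)$. ∎

Define compact intervals $I_+\subset(1,2)$ and $I_-\subset(2,3)$ by $G(I_+)=[2,3]$ and $G(I_-)=[W_0,3]$, where $1<W_0<\min I_+$. By Lemma 2.1, we can fix $\varepsilon$ so small that the following holds. If $e,e'\in\{\pm1\}$ are not both $+1$, and $W'\in I_{e'}$, then

$$e(W^*-W')<0\ \text{ when }W=\min I_e,\qquad e(W^*-W')>0\ \text{ when }W=\max I_e. \tag{2.3}$$

These are covering relations in the sense of [11].

**Lemma 2.2.** *There are $\varepsilon_0,\tau_-,\tau_+>0$ with the following property. Let $f$ be measurable with $|f|\le\varepsilon_0$, and let $W\in I_e$. The solution of $a'=F(a)+f(s)$ starting at $P(W,\zeta,\omega)$ makes the same three crossings, and reaches $P(W^*,\zeta^*,e\omega)$ after a time $\tau^*\in[\tau_-,\tau_+]$. Moreover, $0<\zeta^*<1$, (2.3) holds, and each $\int_0^{\tau^*}a_i^2\,ds$ is bounded below by a positive constant. The triple $(W^*,\zeta^*,\tau^*)$ is continuous in $(W,\zeta,f)$, with the weak-\* topology on $f$.*

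*Proof.* For $f=0$, the orbit segments form a compact family, the crossings are transverse and the inequalities are strict. These properties persist for small $\varepsilon_0$ by Gronwall's inequality. Weak-\* convergence of bounded forcings gives locally uniform convergence of their primitives, and hence of the solutions. Transversality then gives convergence of the crossings. ∎

Let $\Omega$ be the set of sequences in $\{\pm1\}^{\mathbb Z}$ with no three consecutive equal signs. It has positive entropy, since each run can have length one or two. We say that a continuous function $w$ *spells* $\omega\in\Omega$ *from time* $s_0$ if

$$\{s:|w(s)|>1\}=\bigcup_{n\in\mathbb Z}(s_n,s_n'),\qquad s_n<s_n'<s_{n+1},$$

where $\tau_-\le s_{n+1}-s_n\le\tau_+$ and $w$ has sign $\omega_n$ on $(s_n,s_n')$.

## 3. Model PDE and Neutral Triads

The equation of [1] is

$$u_t=\mathcal Lu+Q_1u^2+Q_2u\nabla^2u+Q_3|\nabla u|^2+C_1u^3+C_2u^2\nabla^2u+C_3u|\nabla u|^2. \tag{3.1}$$

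The operator $\mathcal L$ multiplies the wave with wavevector $k$ by $\sigma(k)=\mu E_1+\nu E_q+\sigma_0E_0$. With $\kappa=|k|^2$,

$$E_1=\frac{\kappa[(q^2-3)\kappa-2q^2+4](q^2-\kappa)^2}{(1-q^2)^3},\qquad E_q=\frac{\kappa[(3q^2-1)\kappa+2q^2-4q^4](1-\kappa)^2}{q^4(1-q^2)^3},$$

and $E_0=(1-\kappa)^2(q^2-\kappa)^2/q^4$. The growth rates at wavenumbers $1$, $q$ and $0$ are $\mu$, $\nu$ and $\sigma_0<0$.

We call $k$ *neutral* if $\sigma(k)=0$. The neutral vectors form a union $\mathcal Z$ of at most four circles, with radii $r_a$. Substituting a triad $p_1+p_2+p_3=0$ into (3.1) gives the quadratic coefficients

$$\Gamma_i=2Q_1-(Q_2-Q_3)\left(|p_1|^2+|p_2|^2+|p_3|^2\right)+(Q_2-2Q_3)|p_i|^2. \tag{3.2}$$

For side lengths $(1,1,q)$, these are the coefficients $(Q_{zw},Q_{zw},Q_{zz})$ of [1]. We evaluate them on neutral triads instead, and make three hypotheses.

- **(H1)** As a polynomial in $\kappa$, $\sigma$ has a negative coefficient of $\kappa^4$, and its positive roots are simple. There is no relation $r_a+r_b=r_c$, including with $a=b$.
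- **(H2)** There is a neutral triad $p_1+p_2+p_3=0$ such that the only neutral vectors in $\mathbb Zp_1+\mathbb Zp_2$ are those of $\mathcal T=\{\pm p_1,\pm p_2,\pm p_3\}$.
- **(H3)** For this triad, $\Gamma_1\Gamma_2>0>\Gamma_1\Gamma_3$.

Apart from the existence of the triad, (H1) and (H2) are nondegeneracy conditions. Hypothesis (H3) fails when $Q_2=2Q_3$, which includes the variational case.

**Proposition 3.1.** *In each of the following cases, (H1)–(H3) hold for all $C_1,C_2,C_3$. The triad has $|p_1|=|p_2|$ on an edge of the unstable band around $1$, and $|p_3|$ on an edge of the unstable band around $q$.*

*(a) $0<q<1$, $1/q\notin\mathbb Z$, $Q_{zz}Q_{zw}<0$, and $\mu,\nu>0$ are sufficiently small.*

*(b) $q=1/\sqrt7$, $\sigma_0=-2$, $-1.2\le Q_1\le-0.6$, $Q_2=-2.75$, $Q_3=-3.5$, and $0<\mu,\nu\le0.5$.*

*(c) $q=1/\sqrt7$, $\sigma_0=-2$, $(Q_1,Q_2,Q_3)=(-1.06,-2,-0.8)$, $0<\mu\le0.15$, and $0.16\le\nu\le0.5$.*

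The proof is in Appendix B. Case (b) contains the point $(\mu,\nu)=0.175(\cos78^\circ,\sin78^\circ)$ at which [1, §6] studies the transition to STC. Case (c) contains the fully developed STC example of [1, §5.2], at $0.5(\cos80^\circ,\sin80^\circ)$. It also covers the choice $(C_1,C_2,C_3)=(-2.4,-5,-15)$ of that section, for which $Q_{zz}Q_{zw}>0$ and $K_{ww}L_{wz}>0$.

## 4. Chaos Driven by Three-Wave Interactions

Let $R_\theta$ denote rotation through the angle $\theta$.

**Theorem 4.1.** *Assume (H1)–(H3). There are constants $c,C,m>0$ with the following property. Let $N\ge1$, $0<\delta\le cN^{-m}$ and $L\ge\delta^{-3}$. Then, for $j=1,\dots,N$, there are angles $\theta_j\in[\pi(j-1)/N,\pi j/N]$ and triads $k_{j1}+k_{j2}+k_{j3}=0$ in $(2\pi/L)\mathbb Z^2$ with $|k_{ji}-R_{\theta_j}p_i|\le C\delta$, for which the following holds.*

*For every choice of sequences $\omega^1,\dots,\omega^N\in\Omega$ and times $s^1,\dots,s^N\in\mathbb R$, equation (3.1) on the periodic square of side $L$ has a classical solution, defined for all $t\in\mathbb R$, of the form*

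$$u=2\delta\sum_{j=1}^N\sum_{i=1}^3b_i\,a_{ji}(\delta t)\cos(k_{ji}\cdot\boldsymbol x)+v(\boldsymbol x,t),$$

*where:*

1. *$a_{j3}$ spells $\omega^j$ from time $s^j$, for each $j$;*
2. *$|a_{ji}|\le C$, and the mean of $a_{ji}^2$ over any interval of length at least $C$ is at least $c$;*
3. *the Fourier coefficients of $v$ satisfy $\sum_k\sup_t|v_k(t)|\le\delta^{3/2}$.*

Taking $\delta=L^{-1/3}$ gives $N\ge c'L^{\gamma}$ on every large square, with $\gamma=1/(3m)$. In the cases of Proposition 3.1, the power lies near both critical circles. By parts 2 and 3, every sector of angle $\vartheta\ge4\pi/N$ around either circle carries a share of the time-averaged power comparable to $\vartheta$. As in the pulse lattices of [8], each chaotic unit has its own symbol sequence and its own clock.

**Conventions.** In this section and Appendix A, $c$, $C$ and the constants in $O(\cdot)$ are independent of $N$, $\delta$ and $L$. We write $X\lesssim Y$ if $X\le CN^mY$ for some fixed $m$, and "$\delta$ small" means $\delta\le cN^{-m}$ for suitable $c$ and $m$. Thus any positive power of $\delta$ absorbs a factor that is $\lesssim1$.

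### 4.1 Choice of Wavevectors

Put $\langle k\rangle=(1+|k|^2)^{1/2}$ and $d(k)=|\sigma(k)|/\langle k\rangle^8$. By (H1), $d(k)$ is comparable to $\min(1,\operatorname{dist}(k,\mathcal Z))$.

**Proposition 4.2.** *Fix $\varepsilon_1\in(0,1)$. For $\delta$ small and $L\ge\delta^{-3}$, there is a lattice $\Lambda\subset(2\pi/L)\mathbb Z^2$ containing triads $k_{ji}$, located as in Theorem 4.1, such that $S=\{\pm k_{ji}\}$ has $6N$ elements and:*

- **(L1)** *$|\sigma(k_{ji})-\delta\lambda_i|\le\varepsilon_1\delta$.*
- **(L2)** *Every sum $k$ of two or three elements of $S$ either lies in $S$ or has $d(k)\gtrsim1$. A sum of two elements lies in $S$ only through a relation $k_{j1}+k_{j2}+k_{j3}=0$.*
- **(L3)** *$d(k)\ge c\delta^{1.9}$ for all $k\in\Lambda$.*
- **(L4)** *$d(k)\,d(k-k')\ge(N\delta/\varepsilon_1)^2$ whenever $k'\in S$ and $k,k-k'\in\Lambda\setminus S$.*

The proof is in Appendix A. Condition (L4) prevents a chosen wave from coupling two other nearly neutral waves. It plays a role similar to the spatial averaging condition of Mallet-Paret and Sell [10].

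### 4.2 Proof of Theorem 4.1

We look for even solutions $u=\sum_{k\in\Lambda}u_k(t)e^{\mathrm ik\cdot\boldsymbol x}$, with $u_k=u_{-k}$ real. Write the nonlinearity as $\mathcal N(u)=\mathcal N_2(u,u)+\mathcal N_3(u,u,u)$, with $\mathcal N_2$ and $\mathcal N_3$ symmetric and multilinear. Set

$$\|u\|_r=\sum_k\langle k\rangle^r\sup_t|u_k(t)|.$$

Both multilinear maps are bounded from $\|\cdot\|_2$ to $\|\cdot\|_0$, uniformly in $\Lambda$. Let $S'=(S+S)\setminus S$ and $S''=\Lambda\setminus(S\cup S')$, and put $e_{jn}=\omega^j_n\omega^j_{n+1}$. By the definition of $\Omega$, $e_{jn}$ and $e_{j,n+1}$ are never both $+1$.

*The unknowns.* We seek a fixed point in the set $\mathcal X$ of the following data:

- numbers $(W_{jn},\zeta_{jn},\tau_{jn})\in I_{e_{jn}}\times[0,1]\times[\tau_-,\tau_+]$, for $1\le j\le N$ and $n\in\mathbb Z$;
- functions $f_j\in L^\infty(\mathbb R;\mathbb R^3)$ with $|f_j|\le\varepsilon_0$;
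- real functions $g_k=g_{-k}\in L^\infty(\mathbb R)$, for $k\in\Lambda\setminus S$, with

$$\sum_{k\in S'}\|g_k\|_\infty\le B_2\delta^2,\qquad \sum_{k\in S''}\frac{\|g_k\|_\infty}{d(k)^{1/2}}\le B_3\delta^3. \tag{4.1}$$

The numbers $1\le B_2,B_3\lesssim1$ are chosen below. With the weak-\* topology on each function and the product topology overall, $\mathcal X$ is convex, compact and metrizable.

*The trial solution.* Given such data, let $s_{j0}=s^j$ and $s_{j,n+1}=s_{jn}+\tau_{jn}$. On $[s_{jn},s_{j,n+1})$, let $a_j$ solve

$$a_j'=F(a_j)+f_j,\qquad a_j(s_{jn})=P(W_{jn},\zeta_{jn},\omega_n^j).$$

At this stage $a_j$ may have jumps. It satisfies $|a_j|\le C$, because the quadratic terms of (2.2) conserve $z_1^2+z_2^2+2w^2$. Define $U$, supported on $S$, by $U_{\pm k_{ji}}(t)=\delta b_ia_{ji}(\delta t)$.

For $k\notin S$, let $v_k$ be the unique bounded solution of $\dot v_k=\sigma(k)v_k+g_k$. It exists by (L3), whichever the sign of $\sigma(k)$, and satisfies

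$$\langle k\rangle^8\sup_t|v_k|\le\|g_k\|_\infty/d(k).$$

Split $v=v'+v''$ according to $S'$ and $S''$, and put $u=U+v$. By (L2) and (L3), for $\delta$ small,

$$\|U\|_8\le CN\delta,\qquad \|v'\|_8\lesssim B_2\delta^2,\qquad \|v''\|_8\le CB_3\delta^{2.05}\le\delta^2. \tag{4.2}$$

*The map.* Let $(W^*_{jn},\zeta^*_{jn},\tau^*_{jn})$ be given by Lemma 2.2 for the solution starting at time $s_{jn}$. Let $\Pi_e$ be the nearest-point projection onto $I_e$. Define new data by

$$\hat\tau_{jn}=\tau^*_{jn},\qquad \hat\zeta_{j,n+1}=\zeta^*_{jn},\qquad \hat W_{jn}=\Pi_{e_{jn}}\!\left(W_{jn}-e_{jn}(W^*_{jn}-W_{j,n+1})\right),$$

$$\hat g_k=\mathcal N(u)_k,\qquad \hat f_{ji}(\delta t)=\frac{\sigma(k_{ji})U_{k_{ji}}+\mathcal N(u)_{k_{ji}}}{\delta^2b_i}-F_i(a_j(\delta t)).$$

*The map preserves $\mathcal X$.* Expand

$$\mathcal N(u)=\mathcal N_2(U,U)+\big[2\mathcal N_2(U,v')+\mathcal N_3(U,U,U)\big]+2\mathcal N_2(U,v'')+\mathcal R. \tag{4.3}$$

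In the norm $\|\cdot\|_0$, the first term is at most $CN^2\delta^2$, the next two are $\lesssim\delta^3$, and $\mathcal R$ is $\lesssim\delta^4$. By (4.2), these bounds do not involve $B_3$. The first inequality in (4.1) therefore holds for $\hat g$ if $B_2$ is a large multiple of $N^2$.

On $S''$, the first term of (4.3) vanishes. The bracket is supported on sums of three elements of $S$. By (L2), it contributes at most $B\delta^3$ to the weighted sum in (4.1), where $1\le B\lesssim1$ is independent of $B_3$. By (L4), the third term contributes at most

$$C\delta\sum_{k'\in S}\ \sum_{k,\,k-k'\in S''}\frac1{\sqrt{d(k)d(k-k')}}\,\frac{\|g_{k-k'}\|_\infty}{\sqrt{d(k-k')}}\le C\varepsilon_1B_3\delta^3,$$

with $C$ independent of $\varepsilon_1$. By (L3), the contribution of $\mathcal R$ is $\lesssim\delta^{3.05}$. The second inequality in (4.1) follows if $C\varepsilon_1\le1/3$, $B_3=3B$ and $\delta$ is small.

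On $S$, (L2) shows that $\mathcal N_2(U,U)$ consists only of the interactions within each triad, with coefficients $\Gamma_i+O(\delta)$. By (2.1) and (L1), $|\hat f_j|$ is at most $C\varepsilon_1$ plus a term $\lesssim\delta$. We fix $\varepsilon_1$ small enough that this is at most $\varepsilon_0$ for $\delta$ small. The remaining components lie in the required intervals by Lemma 2.2.

*The map is continuous.* Suppose that a sequence of data converges. Then each $s_{jn}$ converges, and the shifted forcings $f_j(s_{jn}+\cdot)$ converge weak-\*. The starred quantities converge by Lemma 2.2, and $a_j$ converges at every time other than the limiting $s_{jn}$. Each $v_k$ converges pointwise, being the convolution of $g_k$ with an integrable kernel. The bounds (4.2) control the tails of the sums defining $\mathcal N(u)_k$. Hence $\hat g_k$ and $\hat f_j$ converge boundedly almost everywhere, and so weak-\*.

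*The fixed point.* The Schauder–Tychonoff theorem gives a fixed point. By (2.3), $W_{jn}$ cannot be an endpoint of $I_{e_{jn}}$, since the map would move it inward. Therefore $W^*_{jn}=W_{j,n+1}$. Together with the equations for $\tau$ and $\zeta$, this shows that $a_j$ has no jumps.

The equations for $f$ and $g$ now say that $\dot u_k=\sigma(k)u_k+\mathcal N(u)_k$ for every $k$. Since $\|u\|_8<\infty$, $u$ is a classical solution. Parts 1 and 2 follow from Lemma 2.2, and part 3 from (4.2). ∎

## 5. Onset of Chaos

We now show that three-wave interactions also produce stable chaos. We use the computer-assisted theorem of Capiński, Turaev and Zgliczyński [12]: for an open set of $\alpha,\lambda>0$, the Shimizu–Morioka system

$$X'=Y,\qquad Y'=X-\lambda Y-XZ,\qquad Z'=-\alpha Z+|X|^2, \tag{5.1}$$

with real $X,Y,Z$, has a Lorenz attractor. In particular, it has a bounded trapping region on which the flow is pseudohyperbolic, so that every orbit there has a positive Lyapunov exponent. This structure persists under $C^1$-small perturbations; see [13, §2]. By the attractor we mean the maximal invariant set in the trapping region.

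The appearance of (5.1) near a symmetric triple instability is classical [14, 15], and our scaling resembles the one in [13]. Let $A$ be the cubic self-interaction coefficient of stripes of wavenumber $1$, given in [1, Appendix A].

**Theorem 5.1.** *Let $0<q<1$, $1/q\notin\mathbb Z$, $Q_{zz}Q_{zw}<0$ and $A<0$. There are arbitrarily small $\mu,\nu>0$, and periodic domains, for which (3.1) has a Lorenz attractor in a three-dimensional locally invariant manifold of even functions. The union of its translates is asymptotically stable under all perturbations with the same periods. These properties persist under small changes of the parameters and the domain.*

For the coefficients of [1, §6], the formula given there yields $A\approx-3.07$, so the theorem applies.

*Proof.* Take the lattice generated by $k_1,k_2$, with $|k_1|=1$, $|k_1+k_2|=q$ and $|k_2|$ slightly larger than $1$. Then $\sigma(k_2)=\mu-\beta$, where $\beta\ge0$ can be given any small value. At $\mu=\nu=\beta=0$, formula (B.1) below shows that the six triad modes are the only critical ones. All other modes are uniformly damped.

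There is therefore a locally attracting center manifold that respects the symmetries and has any prescribed finite smoothness [16]. Asymptotic stability within it implies asymptotic stability in the PDE. After normalizing the quadratic coefficients, the flow on it is

$$\dot z_1=\mu z_1+\bar z_2w+A'|z_1|^2z_1+\cdots,\qquad \dot z_2=(\mu-\beta)z_2+\bar z_1w+\cdots,\qquad \dot w=\nu w-z_1z_2+\cdots.$$

Here $A'<0$, and the dots denote the other terms of degree at least three.

*Reduction to (5.1).* For small $\rho>0$, choose $\mu\sim|A'|\rho^2$ so that $(\rho,0,0)$ is an equilibrium. Its radial eigenvalue is $-b$, with $b\sim2|A'|\rho^2$. Factor out one translation by writing $z_1=(\rho+r)e^{\mathrm i\phi}$ and $\xi=(z_2,we^{-\mathrm i\phi})$. The other translation acts as $\xi\mapsto e^{\mathrm i\psi}\xi$. Since $\dot\phi=O(|\xi|^2/\rho)$,

$$\dot r=-br+\operatorname{Re}(\bar\xi_1\xi_2)+O(r^2+\rho|\xi|^2),$$

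$$\dot\xi=M\xi+r(\xi_2,-\xi_1)+O\big(\rho|r||\xi|+|\xi|^3/\rho\big),\qquad M=\begin{pmatrix}-\beta&\rho\\-\rho&\nu\end{pmatrix}+O(\rho^2),$$

where $M$ is real. Put $\tau=b/\alpha$, which has order $\rho^2$, and require

$$\operatorname{tr}M=-\lambda\tau,\qquad \det M=-\tau^2.$$

In the variables $\hat\nu=\nu/\rho$ and $\hat\beta=\beta/\rho$, these conditions converge locally uniformly to $\hat\nu-\hat\beta=0$ and $1-\hat\nu\hat\beta=0$. The root $(1,1)$ is nondegenerate. By a degree argument, the conditions can be met with $\nu\sim\beta\sim\rho$.

Now rescale time by $\tau$ and set

$$\xi_2=\eta X,\qquad (M\xi)_2=\eta\tau Y,\qquad r=\frac{\tau^2}{2\rho}Z,\qquad \eta^2=\frac{\tau^3}{2\rho}.$$

On bounded sets, $r=O(\rho^3)$, $\xi=O(\rho^{5/2})$ and $\xi_1=\eta(X+o(1))$. Using $M^2=\tau^2I-\lambda\tau M$, we obtain (5.1) with $X,Y\in\mathbb C$, up to errors that tend to zero in $C^1$ on bounded sets. The real subspace corresponds to even solutions and is invariant. By [12], it contains a Lorenz attractor when $\rho$ is small.

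*Stability.* Let $\mathcal J=\operatorname{Im}(\bar XY)$. The set $\mathcal C=\{\mathcal J=0\}$ is the union of the phase rotations of the real subspace, so it is invariant. The union $\mathcal A$ of the rotated attractors is asymptotically stable within $\mathcal C$.

Since $\mathcal J$ is the determinant of the real matrix with columns $X$ and $Y$, the distance to $\mathcal C$ is the smaller singular value of that matrix. This is at most $|\mathcal J|^{1/2}$, and at most $\sqrt2|\mathcal J|/|(X,Y)|$.

For (5.1), $\mathcal J'=-\lambda\mathcal J$. For the exact reduced system, $\mathcal J'+\lambda\mathcal J$ vanishes on $\mathcal C$. Its gradient in $(X,Y)$ is $o(1)|(X,Y)|$, because the errors in $X'$ and $Y'$ are $C^1$-small and vanish at $X=Y=0$. Hence $\mathcal J'=(-\lambda+o(1))\mathcal J$ near $\mathcal A$.

Given a small $\eta_1>0$, choose a time after which the $2\eta_1$-neighborhood of $\mathcal A$ in $\mathcal C$ lies in the $\eta_1/2$-neighborhood. By uniform continuity, the flow over this time maps the set $\{\operatorname{dist}(\cdot,\mathcal A)<\eta_1,\ |\mathcal J|<\eta_2\}$ into itself if $\eta_2$ is small. Thus $\mathcal A$ is stable. The limit sets of nearby orbits lie in $\mathcal C$, and hence in $\mathcal A$.

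The argument uses only $C^1$-closeness to (5.1) and the symmetries, so it survives small changes of the parameters and the domain. ∎

The attractor occurs for $0<\mu\ll\nu$, close to the direction in parameter space where [1] finds most of its STC.

## 6. Conclusions

The model PDE has solutions with the two qualitative features by which [1] recognizes STC: persistent irregular time dependence, and power distributed around both circles. They exist at fixed parameter values on all large squares, and the number of independently chaotic triads grows at least like a power of the domain size.

The criterion concerns neutral triads, whose coefficients can have different signs from $Q_{zz}$ and $Q_{zw}$. Proposition 3.1(c) therefore shows that the two Hopf criteria of [1] are not necessary for chaotic solutions of the PDE to exist. It also shows that a three-wave mechanism is available in the example that [1] attributes to four-wave interactions.

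We have not identified our solutions with those seen in simulations. The solutions of Theorem 4.1 are small and slow, and lie near the unstable zero state. We do not claim that they meet the numerical classification thresholds of [1], and our estimates do not reach the domain size used there. Our triads also share no modes, so the theorem does not describe competition between triads. The attractor of Theorem 5.1 is stable but involves one triad. Whether (3.1) has an attractor with many independently chaotic triads, or positive entropy per unit area, remains open.

## Appendix A. Construction of the Lattice

We prove Proposition 4.2 with a rectangular lattice $\Lambda=h\mathbb Z\times H\mathbb Z$, where $h\ll H$. We first choose orientations that fit the rows, and then choose the column spacing $h$ at random. Subscripts $x$ and $y$ denote components.

Let $\mathcal P$ be the set of neutral $k$ such that $k-p$ is neutral for some $p\in\mathcal T$. By (H1), the circles involved meet transversely. Hence $\mathcal P$ is finite and

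$$d(k)+d(k-p)\ge c\min(1,\operatorname{dist}(k,\mathcal P)),\qquad p\in\mathcal T. \tag{A.1}$$

Also by (H1), $p_1$ and $p_2$ are linearly independent. Write each $p\in\mathcal P$ as $\alpha_1p_1+\alpha_2p_2$, and call it *rational* if $\alpha=(\alpha_1,\alpha_2)\in\mathbb Q^2$. Let $D$ be a common denominator for the rational points.

Since the roots of $\sigma$ are simple, we can perturb the three side lengths to obtain a triad $\tilde p_i=p_i+O(\delta)$ with $\sigma(\tilde p_i)=\delta\lambda_i$.

### A.1 Avoiding Resonances between Triads

Any sum of two or three vectors from the sets $R_{\theta_j}\mathcal T$ has the form $k=\sum_jR_{\theta_j}P_j$, with $P_j\in\mathbb Zp_1+\mathbb Zp_2$. Call it *mixed* if at least two of the $P_j$ are nonzero. We claim that there are arcs $J_j\subset[\pi(j-1)/N,\pi j/N]$, of length $\gtrsim1$, such that for all choices $\theta_j\in J_j$,

$$d(k)\gtrsim1\ \text{ for all mixed sums},\qquad \big|\,|(R_{\theta_j}p)_y|-r_a\big|\gtrsim1\ \text{ for all }p\in\mathcal P\text{ and all }a, \tag{A.2}$$

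and $|k|\gtrsim1$ for sums with exactly two nonzero $P_j$.

Choose the $\theta_j$ independently and uniformly in their intervals. For $A_0>0$ and any $B_0$ and $\varphi$,

$$\mathbb P\big(|A_0\cos(\theta_j+\varphi)-B_0|\le\eta\big)\le CN(\eta/A_0)^{1/2}.$$

For each of the $O(N^2)$ sums with two nonzero $P_j$, $|k|^2$ has this form in one of the angles, with $A_0\ge c$. So has each $(R_{\theta_j}p)_y$. Take $\eta=cN^{-6}$. With probability at least $3/4$, all these $|k|^2$ are at distance at least $\eta$ from $0$ and the $r_a^2$, and all these ordinates are at distance at least $\eta$ from $\pm r_a$.

For each of the $O(N^3)$ sums with three nonzero $P_j$, condition on two of the angles. If those two angles satisfy the previous bounds, then $A_0\ge cN^{-3}$. Taking $\eta=cN^{-11}$ therefore excludes a further probability of at most $1/4$. An admissible choice of angles exists, and the bounds persist on arcs of length $\gtrsim1$.

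Since $|p|$ is one of the $r_a$, (A.2) also gives $|(R_\theta p)_x|\ge x_0\gtrsim1$ for $\theta\in J_j$ and $p\in\mathcal P$. We fix $\Theta=C_*N/(\varepsilon_1x_0)$ with $C_*$ a large constant, so that $1\le\Theta\lesssim1$.

### A.2 The Rows

Choose $H\in[\delta^{4/5},2\delta^{4/5}]$ with $\operatorname{dist}(r_a,H\mathbb Z)\ge H/10$ for every $a$. This is possible because each of the at most four conditions excludes a proportion $1/5+O(\delta^{4/5})$ of the values of $1/H$.

**Lemma A.1.** *For $\delta$ small, every arc of length $\gtrsim1$ contains an angle $\theta$ for which there is $n\in(0,1)+D\mathbb Z^2$ with*

$$|(R_\theta\tilde p_i)_y-Hn_i|\lesssim\delta^{6/5},\qquad i=1,2.$$

*Moreover, $\theta$ can be chosen so that every $p\in\mathcal P$ either is rational with $\alpha_2\in\mathbb Z$, or satisfies $\operatorname{dist}((R_\theta p)_y,H\mathbb Z)\ge c_1H$. Here $c_1\in(0,1/2)$ is a constant.*

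*Proof.* Let $J$ be the number of irrational points of $\mathcal P$. For each of them, the vectors $v\in D\mathbb Z^2$ with $\alpha\cdot v\in\mathbb Q$ lie on a line. Some $v$ avoids all these lines. Hence, for a small $c_2>0$, the set

$$\mathcal B=\{v\in D\mathbb Z^2:\operatorname{dist}(l\,\alpha\cdot v,\mathbb Z)>2c_2\text{ for }1\le l\le J\text{ and all irrational points}\}$$

is nonempty. It is the preimage of an open set under a homomorphism to a torus. Finitely many translates of this open set, by elements of the image, cover the closure of the image. So every point of the plane is within distance $C$ of $\mathcal B$.

The linear map $\mathcal M$ defined by

$$\mathcal M(\cos\theta,\sin\theta)=\big((R_\theta\tilde p_1)_y,(R_\theta\tilde p_2)_y\big)$$

is bounded and has a bounded inverse. We can therefore choose $v\in\mathcal B$, with $0<|v|\lesssim1$, such that $e=\mathcal M^{-1}v$ is tangent to the unit circle at a point $z_0$ in the middle third of the arc.

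Take a point $z\in H\mathcal M^{-1}((0,1)+D\mathbb Z^2)$ inside the unit disc, with $|z-z_0|\le CH$. Then $|z\cdot e|\le CH|e|$ and

$$|z+lHe|^2=|z|^2+2lH\,z\cdot e+l^2H^2|e|^2.$$

This progression leaves the disc at an index with $lH|e|\lesssim H^{1/2}$. Near that index, successive values differ by $\lesssim H^{3/2}$. The first $J+1$ points outside the disc are therefore at distance $\lesssim H^{3/2}\lesssim\delta^{6/5}$ from the arc.

Their images under $\mathcal M/H$ form a progression of integer vectors $n$ with difference $v$. By the definition of $\mathcal B$, each irrational point has $\operatorname{dist}(\alpha\cdot n,\mathbb Z)\le c_2$ for at most one of them. Choose an $n$ for which this happens for no irrational point, and let $\theta$ be the corresponding polar angle.

For rational points, $\alpha\cdot n\equiv\alpha_2\pmod1$. The last assertion now follows from $(R_\theta p)_y=H\alpha\cdot n+O(\delta)$. ∎

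### A.3 The Columns

Let $\psi\ge0$ be a smooth function on $\mathbb R^2/D\mathbb Z^2$ with mean $1$, supported within distance $c\varepsilon_1/\Theta$ of $(1,0)$. We can take the sum $\Sigma$ of the moduli of its Fourier coefficients to be $\lesssim1$. Put $K=\lceil12N\Sigma^2\rceil$. In each $J_j$, use Lemma A.1 to choose $K$ *candidate* angles with mutual distances $\gtrsim1$.

Let $1/h$ be uniformly distributed on $[1/(2\Theta\delta),1/(\Theta\delta)]$. We require two events.

*First event: some candidate in each arc fits the columns.* Set

$$\Phi_j=\frac1K\sum_\theta\psi\big((R_\theta\tilde p_1)_x/h,\ (R_\theta\tilde p_2)_x/h\big),$$

where the sum is over the candidates in $J_j$. Each nonconstant Fourier mode of $\psi$ contributes a multiple of

$$\frac1K\sum_\theta\exp\big(\mathrm iA_0\cos(\theta+\varphi)/h\big),\qquad A_0\ge c.$$

For each $\theta$, all but at most three candidates $\theta'$ satisfy

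$$|\cos(\theta+\varphi)-\cos(\theta'+\varphi)|=2\left|\sin\tfrac{\theta-\theta'}2\right|\left|\sin\left(\tfrac{\theta+\theta'}2+\varphi\right)\right|\gtrsim1.$$

Also, $|\mathbb E\,e^{\mathrm ix/h}|\le4\Theta\delta/|x|$. The mean square of the exponential sum is therefore at most $3/K$ plus a term $\lesssim\delta$, uniformly in the mode. For $\delta$ small, the triangle inequality gives

$$\mathbb P(\Phi_j=0)\le\mathbb E(\Phi_j-1)^2\le\frac{6\Sigma^2}K\le\frac1{2N}.$$

Thus all the $\Phi_j$ are positive with probability at least $1/2$.

*Second event: no lattice point is too nearly neutral.* Let $\mathcal Y$ be the set of ordinates $(R_\theta p)_y$, over all candidates $\theta$ and all $p\in\mathcal P$. It has $\lesssim1$ elements and does not depend on $h$. Put

$$\ell(y)=\max\big(H,\min(1,\operatorname{dist}(y,\mathcal Y))\big).$$

We require

$$\big|\,|k|^2-r_a^2\big|\ge\delta^{1.9}/\ell(k_y)\qquad\text{for all }k\in\Lambda\text{ and all }a. \tag{A.3}$$

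On a row $k_y=y$ with $|y|>r_a$, the left side is at least $cH$ and the right side is at most $\delta^{1.1}$, so (A.3) holds.

On a row with $|y|<r_a$, put $x_y=(r_a^2-y^2)^{1/2}\ge cH^{1/2}$. Failure of (A.3) on this row implies

$$\operatorname{dist}(x_y/h,\mathbb Z)\le\frac{\delta^{0.9}}{x_y\ell(y)}.$$

Since $x_y/h$ is uniform on an interval of length greater than $1$, this has probability at most $C\delta^{0.9}/(x_y\ell(y))$.

By (A.2), each row has $x_y\gtrsim1$ or $\ell(y)\gtrsim1$. Summing over the rows with $|y|<r_a$ gives

$$\sum_y\frac1{x_y}\le\frac CH,\qquad \sum_y\frac1{\ell(y)}\lesssim\frac{|\ln H|}H.$$

The probability that (A.3) fails is therefore $\lesssim\delta^{0.1}|\ln\delta|$, which is less than $1/2$ for $\delta$ small.

Fix an $h$ for which both events occur. For each $j$, choose a candidate $\theta_j$ that contributes to $\Phi_j$. We obtain lattice vectors $k_{ji}=(hn_i',Hn_i)$, $i=1,2$, with

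$$n'\equiv(1,0),\qquad n\equiv(0,1)\pmod D. \tag{A.4}$$

They lie within a small multiple of $\varepsilon_1\delta$ of $R_{\theta_j}\tilde p_i$. Put $k_{j3}=-k_{j1}-k_{j2}$.

### A.4 Verification of (L1)–(L4)

Property (L1) holds by construction. Property (L2) follows from (A.2) for mixed sums and from (H2) for the others. The elements of $S$ are distinct because differences between different triads have length $\gtrsim1$. By (A.3),

$$d(k)\ge c\delta^{1.9}/\ell(k_y), \tag{A.5}$$

which gives (L3).

For (L4), let $k'$ belong to the $j$th triad or its negative. Replacing $(k,k')$ by $(k-k',-k')$ if necessary, assume that $d(k)\le d(k-k')$. There are two cases.

Suppose first that $\operatorname{dist}(k,R_{\theta_j}\mathcal P)\ge c_1H$. Since $k'$ is within $O(\delta)$ of $R_{\theta_j}\mathcal T$ and $\delta\ll H$, (A.1) gives $d(k-k')\ge c\ell(k_y)$. By (A.5), the product in (L4) is at least $c\delta^{1.9}$, which suffices for $\delta$ small.

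Otherwise, $|k-R_{\theta_j}p|<c_1H$ for some $p\in\mathcal P$. By Lemma A.1, $p$ is rational with $\alpha_2\in\mathbb Z$. Put

$$k_*=\alpha_1k_{j1}+\alpha_2k_{j2}=R_{\theta_j}p+O(\delta).$$

By (A.4), $k_*\in h(\alpha_1+\mathbb Z)\times H\mathbb Z$. Hence $k=k_*+(\xi,0)$, with $|\xi|<H$ and $\xi\in(h/D)\mathbb Z$.

If $\xi=0$, then $\alpha_1\in\mathbb Z$. Hypothesis (H2) then gives $p\in\mathcal T$ and $k\in S$, which is excluded. So $|\xi|\ge\Theta\delta/D$, and

$$\big|\,|k|^2-|p|^2\big|\ge2x_0|\xi|-\xi^2-C\delta\ge x_0\Theta\delta/D-C\delta.$$

For $C_*$ large, this gives $d(k-k')\ge d(k)\ge2N\delta/\varepsilon_1$. Thus (L4) holds in both cases, with a factor of four to spare.

Finally, replace $h$ and $H$ by the nearest multiples of $2\pi/L$. Since $h,H\ge\delta$ and $L\ge\delta^{-3}$, this moves each lattice vector $k$ by at most $\pi\delta^2|k|$ and preserves all linear relations. It changes $d(k)$ by $O(\delta^2)$, uniformly in $k$. By (L3), this is less than $d(k)/2$. Properties (L1)–(L4) therefore persist, and now $\Lambda\subset(2\pi/L)\mathbb Z^2$. ∎

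## Appendix B. Parameter Values

We prove Proposition 3.1. In each case, $\sigma$ has four simple roots in $\kappa$, ordered as $\kappa_1<q^2<\kappa_2<\kappa_3<1<\kappa_4$. We take $|p_1|^2=|p_2|^2=\kappa_z\in\{\kappa_3,\kappa_4\}$ and $|p_3|^2=\kappa_w\in\{\kappa_1,\kappa_2\}$. Then

$$|n_1p_1+n_2p_2|^2=(n_1-n_2)^2\kappa_z+n_1n_2\kappa_w. \tag{B.1}$$

Outside $\mathcal T\cup\{0\}$, this is either $n^2\kappa_w$ with $n\ge2$, or at least $\kappa_z+2\kappa_w$. So (H2) holds if

$$n^2\kappa_w\text{ is not a root for any }n\ge2,\qquad \kappa_z+2\kappa_w>\kappa_4. \tag{B.2}$$

*Case (a).* For small $\mu,\nu>0$, $\sigma$ is positive at $\kappa=q^2$ and $\kappa=1$, and negative outside small neighborhoods of these points. Two simple roots therefore tend to each of them. The condition $1/q\notin\mathbb Z$ gives (H1) and (B.2). Hypothesis (H3) follows from (3.2) by continuity.

*Cases (b) and (c).* For $q^2=1/7$,

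$$E_1=\tfrac1{108}\kappa(13-10\kappa)(7\kappa-1)^2,\qquad E_q=\tfrac{343}{108}\kappa(5-14\kappa)(1-\kappa)^2,\qquad E_0=(1-\kappa)^2(7\kappa-1)^2.$$

Substitution gives the following values, rounded to three decimals.

| $\kappa$ | $1/14$ | $0.1$ | $0.226$ | $0.905$ | $0.95$ | $1.08$ |
|---|---|---|---|---|---|---|
| $E_1$ | 0.002 | 0.001 | 0.008 | 0.942 | 0.983 | 0.947 |
| $E_q$ | 0.782 | 0.926 | 0.789 | −0.199 | −0.063 | −0.222 |
| $E_0$ | 0.216 | 0.073 | 0.203 | 0.257 | 0.080 | 0.275 |

For $0<\mu,\nu\le0.5$, the growth rate $\sigma=\mu E_1+\nu E_q-2E_0$ is negative at $\kappa=1/14$, $0.226$, $0.905$ and $1.08$. Hence

$$\tfrac1{14}<\kappa_1<\tfrac17<\kappa_2<0.226,\qquad 0.905<\kappa_3<1<\kappa_4<1.08.$$

With $r_a=\sqrt{\kappa_a}$, these bounds give $r_2<2r_1$, $2r_2<r_3$ and $r_1+r_3>r_4$. This proves (H1).

In case (b), take $(\kappa_z,\kappa_w)=(\kappa_4,\kappa_2)$. Then $\kappa_2<4\kappa_2<\kappa_3$ and $9\kappa_2>\kappa_4$, which gives (B.2). By (3.2),

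$$\Gamma_1=\Gamma_2=2Q_1+2.75\kappa_z-0.75\kappa_w>0,\qquad \Gamma_3=2Q_1-1.5\kappa_z+3.5\kappa_w<0.$$

In case (c), the table also shows that $\sigma>0$ at $\kappa=0.1$ and $\sigma<0$ at $\kappa=0.95$. So $\kappa_1<0.1$ and $\kappa_3>0.95$. Take $(\kappa_z,\kappa_w)=(\kappa_3,\kappa_1)$. Then $\kappa_2<4\kappa_1<9\kappa_1<\kappa_3$, $16\kappa_1>\kappa_4$ and $\kappa_3+2\kappa_1>1.09$, which gives (B.2). Finally,

$$\Gamma_1=\Gamma_2=-2.12+2\kappa_z+1.2\kappa_w<0,\qquad \Gamma_3=-2.12+2.4\kappa_z+0.8\kappa_w>0.\qquad∎$$

## References

[1] L. Pinkney, A. M. Rucklidge and C. Beaume, *Pattern formation with two length scales: spatiotemporal chaos*, arXiv:2605.25849 (2026).

[2] A. M. Rucklidge, M. Silber and A. C. Skeldon, *Three-wave interactions and spatiotemporal chaos*, Phys. Rev. Lett. 108 (2012), 074504.

[3] J. Porter and M. Silber, *Resonant triad dynamics in weakly damped Faraday waves with two-frequency forcing*, Physica D 190 (2004), 93–114.

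[4] J. K. Castelino, D. J. Ratliff, A. M. Rucklidge, P. Subramanian and C. M. Topaz, *Spatiotemporal chaos and quasipatterns in coupled reaction–diffusion systems*, Physica D 409 (2020), 132475.

[5] R. Lifshitz and D. M. Petrich, *Theoretical model for Faraday waves with multiple-frequency forcing*, Phys. Rev. Lett. 79 (1997), 1261–1264.

[6] D. W. Hughes and M. R. E. Proctor, *A low-order model of the shear instability of convection: chaos and the effect of noise*, Nonlinearity 3 (1990), 127–153; *Chaos and the effect of noise in a model of three-wave mode coupling*, Physica D 46 (1990), 163–176.

[7] A. Mielke and S. Zelik, *Multi-pulse evolution and space-time chaos in dissipative systems*, Mem. Amer. Math. Soc. 198 (2009).

[8] D. Turaev and S. Zelik, *Analytical proof of space-time chaos in Ginzburg–Landau equations*, Discrete Contin. Dyn. Syst. 28 (2010), 1713–1751.

[9] F. Giuliani, M. Guardia, P. Martin and S. Pasquali, *Chaotic-like transfers of energy in Hamiltonian PDEs*, Comm. Math. Phys. 384 (2021), 1227–1290.

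[10] J. Mallet-Paret and G. R. Sell, *Inertial manifolds for reaction diffusion equations in higher space dimensions*, J. Amer. Math. Soc. 1 (1988), 805–866.

[11] P. Zgliczyński and M. Gidea, *Covering relations for multidimensional dynamical systems*, J. Differential Equations 202 (2004), 32–58.

[12] M. J. Capiński, D. Turaev and P. Zgliczyński, *Computer assisted proof of the existence of the Lorenz attractor in the Shimizu–Morioka system*, Nonlinearity 31 (2018), 5410–5440.

[13] E. Karatetskaia, A. Kazakov, K. Safonov and D. Turaev, *Analytic proof of the emergence of new type of Lorenz-like attractors from the triple instability in systems with $\mathbb Z_4$-symmetry*, arXiv:2408.06066 (2024).

[14] A. L. Shil'nikov, L. P. Shil'nikov and D. V. Turaev, *Normal forms and Lorenz attractors*, Internat. J. Bifur. Chaos 3 (1993), 1123–1139.

[15] A. G. Vladimirov and D. Yu. Volkov, *Low-intensity chaotic operations of a laser with a saturable absorber*, Opt. Commun. 100 (1993), 351–360.

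[16] M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems*, Springer, 2011, Chapter 2; D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Springer, 1981, Chapter 6.
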